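# Homogeneous families with prescribed automorphism groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every infinite cardinal $\kappa$ and every subgroup $H$ of $\mathrm{Sym}(\kappa)$ we construct $2^{2^\kappa}$ non-isomorphic homogeneous families over $\kappa$ whose full automorphism group is the free product of $H$ with a free group. Any family on which $H$ acts can be embedded in them together with this action. When $H$ and the given family have size at most $\lambda$, the construction gives $2^\lambda$ such families of size $\lambda$. It works whenever $\kappa\le\lambda\le2^\kappa$, except when $\kappa=\aleph_0$ and $\lambda<\mathfrak p$, and in that case the statement is false.

## §0 Introduction

A homogeneous structure usually has many more automorphisms than its homogeneity requires. A countable free group can act homogeneously on Rado's graph [FMS], but the full automorphism group of that graph is uncountable and simple [T]. We show that for homogeneous families of sets the full group can be kept under complete control.

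Uncountable homogeneous families were introduced by Goldstern, Grossberg and Kojman [GGK], in the language of bipartite graphs. They proved that such families exist, and that ZFC does not decide the number of those of size $\aleph_1$ over $\omega$. Kojman and Shelah [KS] constructed a bi-universal homogeneous family over each infinite set. They also constructed $2^{2^{\aleph_0}}$ non-isomorphic homogeneous families over $\omega$, each with a free *subgroup* of its automorphism group acting homogeneously. The full groups are not determined there, and non-isomorphism is obtained by counting.

Our Theorem 1.2 strengthens both results of [KS]. It embeds an arbitrary family, with an arbitrary group $H$ of its automorphisms, in the largest possible number of homogeneous families whose *full* automorphism group is the free product of $H$ with a free group. The method is developed in Sections 2 and 3. It is applied to uncountable sets in Section 4 and to countable sets in Section 5, where we also show that the range of cardinals is exact. All proofs are in ZFC.

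In Section 6 we deduce that over a set of size $\kappa$ there are $2^{2^\kappa}$ bi-universal homogeneous families whose automorphism groups are non-isomorphic even as abstract groups. We also determine which free groups are automorphism groups of homogeneous families. Over $\omega$ their ranks are exactly the cardinals from $\mathfrak p$ to $2^{\aleph_0}$.

For comparison, no countable structure has an uncountable free automorphism group [S2]. If $\kappa=\kappa^{\aleph_0}$, some field of size $\kappa$ has a free automorphism group of rank $2^\kappa$ [LS]; homogeneity is not required there.

Three of our ideas have earlier sources. Attaching a free generator to each finite partial automorphism, and approximating many generators on few points, comes from [KS]. Reading invariants at the limit points of a filtration is a standard device of Shelah's non-structure theory. Convergent sequences were used as an invariant at $\mathfrak p$ by Hrušák and Zamora Avilés [HZ], for countable dense subsets of Cantor cubes.

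We determine the possible groups up to a free factor, and do not characterize all of them. For instance, we leave open the following.

**0.1 Problem:** Are there $2^{2^{\aleph_0}}$ non-isomorphic homogeneous families over $\omega$ with simple automorphism groups?

**NOTATION** $\mathrm{FG}(T)$ is the free group on $T$, and $*$ is the free product. Disjoint union is written $\dot\cup$. Limit ordinals are nonzero. A *pseudo-intersection* of a family is an infinite set which is contained, modulo a finite set, in each member. The cardinal $\mathfrak p$ is the least size of a family of subsets of $\omega$ that has infinite finite intersections but no pseudo-intersection.

## §1 Definitions and the main theorem

An automorphism of a family $\mathcal F\subseteq\mathcal P(A)$ is a permutation of $A$ which carries $\mathcal F$ onto itself. Isomorphisms are defined likewise. The *cells* of $n$ subsets of $A$ are the $2^n$ regions of their Venn diagram. A family is *independent* if all cells of any finitely many distinct members are infinite.

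**1.1 Definition** ([GGK], [KS]): A *demand* on $\mathcal F$ is a pair $(e,f)$ of finite partial injections, of $A$ and of $\mathcal F$ respectively, such that $a\in X\Leftrightarrow e(a)\in f(X)$ whenever both are defined. A subgroup of $\mathrm{Aut}(\mathcal F)$ *acts homogeneously* if every demand is extended by one of its elements. The family is *homogeneous* if $\mathrm{Aut}(\mathcal F)$ acts homogeneously.

We call $\mathcal F$ *bi-universal* if for every $\mathcal G\subseteq\mathcal P(A)$ the structure $(A,\mathcal G,\in)$ can be embedded in $(A,\mathcal F,\in)$ so that all its automorphisms extend.

Put $\kappa^*=\kappa$ for uncountable $\kappa$, and $\aleph_0^*=\mathfrak p$.

**1.2 Theorem:** *Let $\kappa$ be infinite and $\kappa^*\le\lambda\le2^\kappa$. Suppose that $|A_0|\le\kappa$, $\mathcal F_0\subseteq\mathcal P(A_0)$, $H\le\mathrm{Aut}(\mathcal F_0)$ and $|\mathcal F_0|,|H|\le\lambda$. Then there are $2^\lambda$ pairwise non-isomorphic homogeneous families $\mathcal F$, each of size $\lambda$ over a set $A\supseteq A_0$ of size $\kappa$, with the following properties.*

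1. *There is an isomorphism $g\mapsto p_g$ of $H*\mathrm{FG}(\lambda)$ onto $\mathrm{Aut}(\mathcal F)$.*
2. *There is an injection $X\mapsto\hat X$ of $\mathcal F_0$ into $\mathcal F$ such that $\hat X\cap A_0=X$, $p_h{\restriction}A_0=h$ and $p_h[\hat X]=\widehat{h[X]}$ for all $h\in H$.*
3. *If $\kappa=\aleph_0$, every other member of $\mathcal F$ has finite intersection with $A_0$.*

We use the following published results.

**1.3 Facts:**

1. ([GGK]; see also [KS, §1].) Let $\mathcal F$ be homogeneous over an infinite set $A$, with $\mathrm{Aut}(\mathcal F)\ne\mathrm{Sym}(A)$. Then $\mathcal F$ is independent, and for all finite $u\subseteq v\subseteq A$ infinitely many $X\in\mathcal F$ satisfy $X\cap v=u$.
2. ([dB]; see also [Be].) $\mathrm{Sym}(\kappa)$ contains the free product of $2^\kappa$ copies of itself.
3. ([MS].) $\mathfrak p=\mathfrak t$. That is, there is a sequence $\langle B_\alpha:\alpha<\mathfrak p\rangle$ of infinite subsets of $\omega$, decreasing modulo finite sets, with no pseudo-intersection. The cardinal $\mathfrak p$ is regular and uncountable.
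4. ([B].) In a $\sigma$-centered partial order, any fewer than $\mathfrak p$ dense sets are met by a filter.
5. ([S1].) For every uncountable $\lambda$ there are $2^\lambda$ non-isomorphic torsion-free abelian groups of size $\lambda$.

Until Theorem 1.2 is proved, we fix its data and use these conventions.

- If $\kappa>\aleph_0$, let $\theta=\omega_1$ and $N=[\kappa]^{<\omega}$.
- If $\kappa=\aleph_0$, let $\theta=\mathfrak p$ and $N=\omega$, where $n=\{0,\dots,n-1\}$. Fix a sequence as in 1.3(3), thinned out so that every $B_\alpha\setminus B_{\alpha+1}$ is infinite.

In both cases $\theta\le\lambda$ is regular and uncountable, and $N$ is cofinal in $[\kappa]^{<\omega}$. "For all large $s$" means for all $s\in N$ that contain some fixed member of $N$.

## §2 Free extensions and codes

In this section we construct the group $G$ and a $G$-set $I$ which will index the family. Some elements of $I$ receive codes. We show that a permutation of $I$ which respects the codes agrees with an element of $G$ on a large set, and that the action of $G$ can be approximated within an algebra of size at most $\kappa$.

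**2.1 Lemma:** *There are a set $M$ of size $\kappa$ on which $\mathrm{Sym}(\kappa)$ acts, an invariant family $\mathcal E$ of nonempty finite subsets of $M$ containing all singletons, and infinite sets $Y_r\subsetneq M$ for $r:\kappa\to2$, such that:*

1. *every automorphism of $\mathcal E$ is induced by some $\gamma\in\mathrm{Sym}(\kappa)$;*
2. *the sets $\gamma Y_r$ are distinct for distinct pairs $(\gamma,r)$, and if $\kappa=\aleph_0$ their pairwise intersections are finite.*

*Proof:* Let $M$ be the disjoint union of
$$M_1=\kappa,\qquad M_2=\{\xi':\xi<\kappa\},\qquad M_3=\{\xi'':\xi<\kappa\},$$
$$M_4=\kappa\times\kappa\times\{0\},\qquad M_5=\kappa\times\kappa\times\{1\},\qquad M_6=[M_4\cup M_5]^{<\omega}.$$
A permutation of $\kappa$ acts naturally on $M_1$, trivially on $M_2\cup M_3$, on the first coordinate in $M_4\cup M_5$, and elementwise on $M_6$.

Form a graph as follows. Join $\xi'$ to $\eta''$ when $\xi\le\eta$. Join $(x,\xi,\epsilon)$ to $x$ and to $\xi'$. Join each member of $M_6$ to its elements. Let $\mathcal E$ consist of the singletons, the edges, and the $(j+2)$-element subsets of $M_j$ for $1\le j\le6$.

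An automorphism of $\mathcal E$ preserves each $M_j$ and the graph. The neighborhoods of the vertices in $M_3$ are distinct and well ordered by inclusion, so it fixes $M_3$ pointwise, and hence $M_2$ as well. Its restriction to $M_1$ then determines it on $M_4\cup M_5$, and so on $M_6$. This proves (1). For (2), take
$$Y_r=\big\{\{(\xi,\xi,r(\xi)):\xi\in s\}:s\in N\big\}\subseteq M_6 .$$
The element of $\gamma Y_r$ indexed by $s$ records $s$, $\gamma{\restriction}s$ and $r{\restriction}s$. ∎

**2.2 Construction:** We define increasing continuous sequences of groups $G_\alpha$ and $G_\alpha$-sets $I_\alpha$, for $\alpha\le\theta$. Start with $G_0=H$ and $I_0=\mathcal F_0$. The elements of the *layer* $L_\alpha=I_{\alpha+1}\setminus I_\alpha$ will be new formal tuples.

*At a limit $\delta<\theta$*, let $S_\delta=\{\delta\}\times(\mathcal E\,\dot\cup\,\lambda)$, and call its elements *seeds*. Put $G_{\delta+1}=G_\delta$ and
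$$L_\delta=\{\langle g,b\rangle:g\in G_\delta,\ b\in S_\delta\}.$$
The group acts by left multiplication on the first coordinate. We identify $b$ with $\langle1,b\rangle$.

*At a non-limit $\alpha$*, take a set $T_\alpha$ of $\lambda$ new *letters*. Attach to each $t\in T_\alpha$ a finite partial injection $f_t$ of $I_\alpha$, so that every such injection is used $\lambda$ times. Put $f_{t^{-1}}=f_t^{-1}$ and $G_{\alpha+1}=G_\alpha*\mathrm{FG}(T_\alpha)$.

Let $I_{\alpha+1}$ be the least set containing $I_\alpha$ and closed under the following rule. If $j\in I_{\alpha+1}$, $g\in G_\alpha$, $t\in T_\alpha^{\pm1}$, $j\notin\mathrm{dom}f_t$, and $j$ is not of the form $\langle1,t^{-1},k\rangle$, then $\langle g,t,j\rangle\in I_{\alpha+1}$. The group $G_\alpha$ acts on the new triples by left multiplication on the first coordinate. For $t\in T_\alpha^{\pm1}$ put
$$tj=\begin{cases}f_t(j)&\text{if }j\in\mathrm{dom}f_t,\\ k&\text{if }j=\langle1,t^{-1},k\rangle,\\ \langle1,t,j\rangle&\text{otherwise.}\end{cases}$$
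In each case $t^{-1}(tj)=j$, so this defines an action of $G_{\alpha+1}$.

Let $G=G_\theta$ and $I=I_\theta$. Then $G\cong H*\mathrm{FG}(\lambda)$ and $|I|=\lambda$. The construction has the following property.

$(*)$ *An element $g\in G_\alpha$ acts on every $i\notin I_\alpha$ by multiplying its first coordinate by $g$.*

In particular $G$ acts faithfully on $I$. By 1.3(2) we may regard $G$ as a subgroup of $\mathrm{Sym}(\kappa)$, so that it acts on $M$. This embedding need not be related to the action of $H$ on $A_0$.

Our families will be indexed by the functions $R:\lambda\to2$. Fix an injection $r:\theta\times\lambda\times2\to{}^\kappa2$. Define the *code* $\varphi_R(i)\subseteq M$ by
$$\varphi_R\langle g,(\delta,E)\rangle=gE\quad(E\in\mathcal E),\qquad \varphi_R\langle g,(\delta,\nu)\rangle=gY_{r(\delta,\nu,R(\nu))}\quad(\nu<\lambda),$$
and $\varphi_R(i)=\emptyset$ for all other $i$. By $(*)$, $\varphi_R(gi)=g\varphi_R(i)$ whenever $g\in G_\alpha$ and $i\notin I_\alpha$.

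**2.3 Lemma:** *Let $\sigma\in\mathrm{Sym}(I)$ and $\bar\sigma\in\mathrm{Sym}(M)$, and let $\delta<\theta$ be a limit. Suppose that $\varphi_{R'}(\sigma i)=\bar\sigma[\varphi_R(i)]$ whenever $i\in L_\delta$ or $\sigma i\in L_\delta$. Then $R=R'$, and there is $\gamma\in G_\delta$ such that $\sigma b=\gamma b$ for all $b\in\{\delta\}\times\lambda$.*

*Proof:* The nonempty finite codes are exactly the members of $\mathcal E$, and all of them occur on $L_\delta$. Hence $\bar\sigma$ and its inverse preserve $\mathcal E$, and $\bar\sigma$ is induced by some $\gamma\in\mathrm{Sym}(\kappa)$.

For $b=(\delta,\nu)$ we get $\varphi_{R'}(\sigma b)=\gamma Y_{r(\delta,\nu,R(\nu))}$. This set is infinite, so $\sigma b$ has the form $\langle g,(\delta',\nu')\rangle$ with $\nu'<\lambda$. By 2.1(2) and the injectivity of $r$, we have $g=\gamma$, $\delta'=\delta$, $\nu'=\nu$ and $R'(\nu)=R(\nu)$. ∎

Now fix $R$, write $\varphi=\varphi_R$, and put
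$$Z_y=\{i\in I:y\in\varphi(i)\}\qquad(y\in M).$$
When $\kappa=\aleph_0$, put also
$$U_n=I_0\cup\bigcup\{L_\alpha:n\in B_\alpha\}\qquad(n<\omega).$$
For $i\notin I_0$, let $c(i)$ and $\ell(i)$ be its first and second coordinates. The function $\ell$ takes $\lambda\le2^\kappa$ values, so there is a family $\mathcal Q$ of $\kappa$ sets which separates these values. Let $\pi$ be the partial function $\langle g,t,j\rangle\mapsto j$ on $I$.

**2.4 Definition:** $\mathbb D$ is the least Boolean algebra of subsets of $I$ which is closed under $d\mapsto\pi^{-1}[d]$ and contains:

- (a) $I_0$ and the sets $\{X\in I_0:x\in X\}$ for $x\in A_0$;
- (b) the sets $\{i\notin I_0:c(i)(\xi)=\eta\}$ for $\xi,\eta<\kappa$, and the sets $Z_y$;
- (c) the sets $\{i\notin I_0:\ell(i)\in Q\}$ for $Q\in\mathcal Q$;
- (d) the sets $I_\alpha$ if $\kappa>\aleph_0$, and the sets $U_n$ if $\kappa=\aleph_0$.

Clearly $|\mathbb D|\le\kappa$. As a Boolean algebra, $\mathbb D$ is generated by the sets (a)–(d) and the sets $\pi^{-1}[d]$ for $d\in\mathbb D$. The group $H$ permutes the sets in (a) and (b) and fixes the other generators, so $\mathbb D$ is $H$-invariant.

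The algebra also separates the points of $I$. The sets (a)–(c) separate any two points except triples that differ only in the last coordinate. Such triples are separated by some $\pi^{-1}[d]$, by induction on their depth of nesting.

**2.5 Lemma:** *For every $t\in T_\alpha^{\pm1}$ there are maps $t_s:\mathbb D\to\mathbb D$ $(s\in N)$ with the following property. For each $i\in I$, for all large $s$,*
$$(\forall d\in\mathbb D)\qquad ti\in t_s(d)\iff i\in d .$$

*Proof:* Call $P\subseteq I$ *approximable* if there are sets $P^s\in\mathbb D$ $(s\in N)$ such that each $j\in I$ satisfies $j\in P^s\Leftrightarrow j\in P$ for all large $s$. The approximable sets form a Boolean algebra. Any intersection $\bigcap_{\xi<\kappa}d_\xi$ of members of $\mathbb D$ is approximable, by the sets $\bigcap_{\xi\in s}d_\xi$. In particular singletons are approximable.

The set $I_{\alpha+1}$ is also approximable. For uncountable $\kappa$ it belongs to $\mathbb D$. For countable $\kappa$ use the sets $U_m$, with $m$ running increasingly through $B_\alpha\setminus B_{\alpha+1}$.

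Partition $I$ into the following finitely many pieces:

- $P_1=I\setminus I_{\alpha+1}$;
- $P_2$, the set of triples of the form $\langle1,t,k\rangle$;
- the singletons contained in $\mathrm{ran}f_t$;
- $P_3$, the rest of $I_{\alpha+1}$.

Since $P_2$ is an intersection of sets from (b), (c) and their complements, all the pieces are approximable.

We claim that for each piece $P$ and each $d\in\mathbb D$ there is $d_P\in\mathbb D$ with
$$t^{-1}j\in d\iff j\in d_P\qquad(j\in P).$$
It suffices to check this for the Boolean generators $d$, and it is trivial on singletons. On $P_1$, by $(*)$, the map $t^{-1}$ permutes the traces of the sets (b) and preserves those of the other generators. On $P_2$ it equals $\pi$, so $d_P=\pi^{-1}[d]$ works. On $P_3$ it sends $j$ to $\langle1,t^{-1},j\rangle$. Membership of this triple in a set from (a)–(d) does not depend on $j$, and the triple lies in $\pi^{-1}[d']$ exactly when $j\in d'$. This proves the claim.

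Put $t_s(d)=\bigcup_P(d_P\cap P^s)$. For all large $s$, the element $ti$ belongs to $P^s$ just for the piece $P$ which contains it. For these $s$ the required equivalence holds for every $d$. ∎

## §3 Frames and homogeneity

We next turn an action which is correct up to small errors into an exact homogeneous action. The sets assigned to the seeds may be chosen freely within these errors. That freedom will later be used to exclude unwanted automorphisms.

Suppose that every point $a$ of a set $A$ has a *level* $\mathrm{lv}(a)\in N$ and a *type* $\mathrm{tp}(a)\subseteq I$. Put
$$X_i^0=\{a\in A:i\in\mathrm{tp}(a)\}.$$
A subset of $A$ is *negligible* if, for all large $s$, it has no point of level $s$. The negligible sets form an ideal, which contains the set of all points of any one level. Write $X\sim X'$ if $X\triangle X'$ is negligible.

Let $V\subseteq A$. An injection $u:V\to V$ *imitates* $g\in G$ if images and preimages of negligible sets under $u$ are negligible, and for every $i\in I$ the error set
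$$\{a\in V:\ i\in\mathrm{tp}(a)\not\Leftrightarrow gi\in\mathrm{tp}(u(a))\}$$
is negligible. For permutations, imitation respects products and inverses.

**3.1 Lemma:** *If injections $u,v:V\to V$ imitate $g$ and $g^{-1}$ respectively, then some permutation of $V$ imitates $g$.*

*Proof:* The proof of the Cantor–Bernstein theorem gives a permutation $q$ of $V$ such that every $a$ satisfies $q(a)=u(a)$ or $v(q(a))=a$. Then $q[Y]\subseteq u[Y]\cup v^{-1}[Y]$ and $q^{-1}[Y]\subseteq u^{-1}[Y]\cup v[Y]$ for all $Y\subseteq V$. An error of $q$ for $i$ is either an error of $u$ for $i$, or the $v$-image of an error of $v$ for $gi$. ∎

**3.2 Definition:** A *frame* consists of a set $A\supseteq A_0$ of size $\kappa$ with levels and types, a nondecreasing sequence $\langle W_\alpha:\alpha<\theta\rangle$ with union $A$, and a homomorphism $g\mapsto q_g$ of $G$ into $\mathrm{Sym}(A)$, such that:

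1. $\mathrm{tp}(x)=\{X\in I_0:x\in X\}$ for $x\in A_0$. For $h\in H$, $q_h{\restriction}A_0=h$ and $\mathrm{tp}(q_h(a))=h[\mathrm{tp}(a)]$ for all $a\in A$.
2. Every $q_g$ imitates $g$.
3. $X_i^0\subseteq W_\alpha$ for $i\in I_\alpha$, and $q_g[W_\alpha]=W_\alpha$ for $g\in G_\alpha$.
4. If $J'\subseteq J\subseteq I$ are finite, then for cofinally many $s\in N$ there are $\kappa$ points $a\in W_0$ of level $s$ with $\mathrm{tp}(a)\cap J=J'$.

**3.3 Theorem:** *Suppose that we are given a frame and, for every seed $b\in S_\delta$, a set $X_b\subseteq W_{\delta+1}$ with $X_b\sim X_b^0$. Then there are sets $X_i\subseteq A$ for the remaining $i\in I$, and a homomorphism $g\mapsto p_g$ of $G$ into $\mathrm{Sym}(A)$, such that:*

1. *$p_g[X_i]=X_{gi}$ and $X_i\sim X_i^0$ for all $g$ and $i$. Moreover $p_h=q_h$ for $h\in H$, and $X_i=X_i^0$ for $i\in I_0$.*
2. *If $i\in I_\alpha$, then $X_i\subseteq W_\alpha$. If $g\in G_\alpha$, then $p_g$ and $q_g$ agree outside a negligible subset of $W_\alpha$.*
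3. *The sets $X_i\cap W_0$ are distinct, and $G$ acts faithfully and homogeneously on $\mathcal F=\{X_i:i\in I\}$.*

*Proof:* Attach to each $t\in T_\alpha$ a finite partial injection $e_t$ of $W_\alpha$, so that every pair of finite partial injections of $W_\alpha$ and of $I_\alpha$ occurs as $(e_t,f_t)$.

We define $p_g$ for $g\in G_\alpha$ and $X_i$ for $i\in I_\alpha$ by recursion on $\alpha$, maintaining (1) and (2). The start is prescribed by (1), and at limits we take unions. By 3.2(2) and 3.2(3), the condition on $p_g$ in (2) passes to products and inverses. It implies that $p_g[W_\beta]=W_\beta$ for $\beta\ge\alpha$, and that $p_g[X]\sim X^0_{gi}$ whenever $X\sim X_i^0$.

For a limit $\delta$, put $X_{\langle g,b\rangle}=p_g[X_b]$ on $L_\delta$. This preserves (1) and (2).

Let $\alpha$ be a non-limit, let $t\in T_\alpha$, and put $J=\mathrm{dom}f_t$. Let $e=e_t$ if
$$a\in X_j\iff e_t(a)\in X_{tj}\qquad(a\in\mathrm{dom}\,e_t,\ j\in J),$$
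and let $e=\emptyset$ otherwise. Call $a\in A$ *good* if $a\in X_j\Leftrightarrow q_t(a)\in X_{tj}$ for all $j\in J$. The points which are not good form a negligible set. They lie in $W_{\alpha+1}$, because this set is $q_t$-invariant and contains all the sets $X_j$ and $X_{tj}$ in question.

By 3.2(4), each cell of $(X_j)_{j\in J}$ contains $\kappa$ good points of $W_0$ which have a common level. Hence there is a negligible set $Y\subseteq W_{\alpha+1}$ which contains

- all points that are not good;
- $\mathrm{dom}\,e$ and $q_t^{-1}[\mathrm{ran}\,e]$;
- $\kappa$ good points from each cell of $(X_j)_{j\in J}$.

Each cell of $(X_j)_{j\in J}$ meets $Y$ in $\kappa$ points, and the corresponding cell of $(X_{tj})_{j\in J}$ meets $q_t[Y]$ in $\kappa$ points. Choose a bijection $Y\to q_t[Y]$ which extends $e$ and matches corresponding cells. Extend it by $q_t$ outside $Y$, and call the resulting permutation $p_t$. Then $p_t[X_j]=X_{tj}$ for $j\in J$.

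These choices define $p$ on the free product $G_{\alpha+1}$. On $L_\alpha$ define recursively
$$X_{\langle g,t,j\rangle}=p_gp_t[X_j].$$
Equivariance under $G_\alpha$ is immediate, and equivariance under $t^{\pm1}$ holds in each of the three cases of 2.2. The rest of (1) and (2) follows from the remarks at the start of the recursion.

By 3.2(4) and $X_i\sim X_i^0$, the sets $X_i\cap W_0$ are distinct. Since $G$ is faithful on $I$, it is faithful on $\mathcal F$. Finally, when $i$ is identified with $X_i$, any demand on $\mathcal F$ is $(e_t,f_t)$ for some letter $t$, and $p_t$ extends it. ∎

The resulting family has size $\lambda$ and satisfies 1.2(2), with the sets $X_i$ for $i\in I_0$ as the sets $\hat X$. To prove the rest of Theorem 1.2, apart from its clause (3), it suffices to choose frames and seeds so that the resulting families $\mathcal F_R$ satisfy:

$(**)$ *If $\sigma$ is an isomorphism of $\mathcal F_R$ onto $\mathcal F_{R'}$, then $R=R'$ and $\sigma=p_\gamma$ for some $\gamma\in G$.*

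Objects built from $R'$ will carry a prime. The permutation of $I$ induced by $\sigma$ is also denoted by $\sigma$, so that $\sigma[X_i]=X'_{\sigma i}$.

## §4 Families over an uncountable set

In this section $\kappa>\aleph_0$. The idea is that an isomorphism must preserve the sets which can be covered by countably many members of the family. This will force it to preserve some limit layer $L_\delta$, and on that layer the codes can be read from the family.

**4.1 The frame:** Let $W_0=A_0\,\dot\cup\,(N\times\mathbb D\times\kappa)$. For each *non-limit* $\beta<\omega_1$ add a new set $C_\beta=(M\,\dot\cup\,N)\times\{\beta\}$. Put $W_\alpha=W_0\cup\bigcup_{\beta<\alpha}C_\beta$ and $A=\bigcup_\alpha W_\alpha$. Thus for limit $\delta$ we have $W_{\delta+1}=W_\delta=\bigcup_{\beta<\delta}W_\beta$. Levels and types are as follows.

| point | level | type |
|---|---|---|
| $x\in A_0$ | $\emptyset$ | $\{X\in I_0:x\in X\}$ |
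| $(s,d,\xi)$ | $s$ | $d$ |
| $(s,\beta)$, $s\in N$ | $s$ | $L_\beta$ |
| $(y,\beta)$, $y\in M$ | $\emptyset$ | $Z_y\setminus I_\beta$ |

All types belong to $\mathbb D$. The group $G_\beta$ acts *naturally* on $C_\beta$: an element $g$ sends $(y,\beta)$ to $(gy,\beta)$ and fixes $(s,\beta)$. This action preserves levels, and by $(*)$ it satisfies $\mathrm{tp}(ga)=g[\mathrm{tp}(a)]$.

For $h\in H$, let $q_h$ act as $h$ on $A_0$, act naturally on every $C_\beta$, and send $(s,d,\xi)$ to $(s,h[d],\xi)$.

Fix an injection $k:A\to\kappa$. For $t\in T_\alpha^{\pm1}$, consider the map
$$a\longmapsto\big(s,\ t_s(\mathrm{tp}(a)),\ k(a)\big),\qquad\text{where }s=\mathrm{lv}(a).$$
It is a level-preserving injection of $W_{\alpha+1}$ into itself, and it imitates $t$ by 2.5. For $t\in T_\alpha$, Lemma 3.1 therefore gives a permutation of $W_{\alpha+1}$ imitating $t$. Extend it to $q_t$ by the natural action on each $C_\beta$ with $\beta>\alpha$.

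This defines $q$ on $G$, and 3.2(1) and 3.2(2) hold. Condition 3.2(3) holds because, for $\beta\ge\alpha$, the group $G_\alpha$ preserves $C_\beta$ and the types in $C_\beta$ avoid $I_\alpha$. Condition 3.2(4) holds because $\mathbb D$ separates points.

**4.2 The seeds:** For a limit $\delta$ and $b\in S_\delta$, obtain $X_b$ by changing $X_b^0$ on a negligible subset of some $W_\beta$, $\beta<\delta$. Do this so that among the sets $X_b$ with $b\in\{\delta\}\times\lambda$:

- (i) for any distinct $a,a'\in W_\delta$, one contains $a$ and omits $a'$;
- (ii) for any $\beta<\delta$ and $n<\omega$, one contains $\{a\in W_\beta:|\mathrm{lv}(a)|\le n\}$.

The sets in (ii) are negligible. There are only $\kappa$ requirements, so each can be given its own seed. Let $\mathcal F_R$ be the family supplied by 3.3.

**4.3 Claim:** *Let $\delta<\omega_1$ be a limit, and call a set $\delta$-bounded if it is contained in $W_\beta$ for some $\beta<\delta$.*

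1. *A subset of $A$ is covered by countably many members of $\mathcal F_R$ if and only if it is contained in some $W_\alpha$.*
2. *$i\in L_\delta$ if and only if $X_i$ is contained in $W_\delta$ and is not $\delta$-bounded.*
3. *For $i,j\in L_\delta$, we have $\varphi(i)\subseteq\varphi(j)$ if and only if $X_i\setminus X_j$ is $\delta$-bounded.*

*Proof:* Part (1) follows from 3.3(2) and 4.2(ii).

Let $i=\langle g,b\rangle\in L_\delta$. Then $X_i\subseteq W_\delta$. For all sufficiently large non-limit $\beta<\delta$, we have $X_b\cap C_\beta=\varphi(b)\times\{\beta\}$, and $p_g$ acts naturally on $C_\beta$. For these $\beta$,
$$X_i\cap C_\beta=\varphi(i)\times\{\beta\}\ne\emptyset .$$
This proves (3) and the forward implication in (2).

If $i\in I_\delta$, then $X_i$ is $\delta$-bounded. Suppose that $i\in L_\alpha$ with $\alpha>\delta$. If $\alpha$ is a limit, the displayed formula at $\alpha$ shows that $X_i\not\subseteq W_\delta$. Otherwise $X_i^0$ contains the non-negligible set $N\times\{\alpha\}$. Then $X_i$ meets $C_\alpha$, and again $X_i\not\subseteq W_\delta$. ∎

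*Proof of Theorem 1.2 for uncountable $\kappa$:* Let $\sigma$ be as in $(**)$. By 4.3(1), $\sigma$ maps each $W_\alpha$ into some $W'_\beta$, and $\sigma^{-1}$ maps each $W'_\alpha$ into some $W_\beta$. Closing off, we find a limit $\delta<\omega_1$ such that both maps preserve $\delta$-boundedness. Then $\sigma[W_\delta]=W'_\delta$, and $\sigma[L_\delta]=L_\delta$ by 4.3(2).

By 4.3(3), the rule $\varphi_R(i)\mapsto\varphi_{R'}(\sigma i)$, for $i\in L_\delta$, is a well-defined isomorphism between two families ordered by inclusion. Both consist of nonempty subsets of $M$ and contain all singletons. The isomorphism is therefore induced by a permutation of $M$. Lemma 2.3 now gives $R=R'$ and some $\gamma\in G_\delta$ such that $\tau=p_\gamma^{-1}\sigma$ fixes $X_b$ for every $b\in\{\delta\}\times\lambda$.

The automorphism $\tau$ preserves $W_\delta$, so by 4.2(i) it fixes $W_\delta$ pointwise. Since the sets $X_i\cap W_0$ are distinct, it fixes every $X_i$. These sets separate all points of $A$, again by 4.2(i). Hence $\tau$ is the identity. ∎

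## §5 Families over a countable set

In this section $\kappa=\aleph_0$, so levels are natural numbers and a set is negligible when its levels are bounded. Countable covers carry no information here. We shall instead recover the sets $Z_y$ by asking which subfamilies have pseudo-intersections.

**5.1 The frame:** Adjoin to $M$ a point $\infty$ fixed by $G$, and put $Z_\infty=\emptyset$. Let
$$A=A_0\,\dot\cup\,\big(\omega\times(M\cup\{\infty\})\times\mathbb D\times\omega\big),$$
and let $W_\alpha=A$ for all $\alpha$. The point $(n,y,d,l)$ has level $n$, *color* $y$, and type
$$(d\cap U_n)\cup(Z_y\setminus U_n).$$
The points of $A_0$ receive pairwise distinct levels, the color $\infty$, and the types required by 3.2(1). All types belong to $\mathbb D$, and

$(\dagger)$ *the type of a point of level $n$ and color $y$ agrees with $Z_y$ outside $U_n$.*

For $h\in H$, let $q_h$ act as $h$ on $A_0$ and send $(n,y,d,l)$ to $(n,hy,h[d],l)$. Then 3.2(1) holds. The negligible subsets of $A_0$ are the finite ones, so $q_h$ imitates $h$.

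Let $t\in T_\alpha^{\pm1}$. Put $m(n)=n$ if $n\in B_{\alpha+1}$. Otherwise let $m(n)$ be the least element of $B_\alpha\setminus B_{\alpha+1}$ above $n$. Since the sets $B_\beta$ decrease modulo finite sets, each $j\in I$ satisfies the following for all large $n$:

- if $j\in I_{\alpha+1}$, then $j\in U_{m(n)}$;
- if $j\notin I_{\alpha+1}$, then $j\in U_{m(n)}\Leftrightarrow j\in U_n$.

Fix an injection $k:A\to\omega$. For a point $a$ of level $n$ and color $y$, put
$$u(a)=\big(m(n),\ ty,\ t_n(\mathrm{tp}(a)),\ k(a)\big).$$
This map is injective, and images and preimages of negligible sets are negligible.

To see that $u$ imitates $t$, fix $i\in I$ and let $n$ be large. If $ti\in U_{m(n)}$, then 2.5 gives $ti\in\mathrm{tp}(u(a))\Leftrightarrow i\in\mathrm{tp}(a)$ for every $a$ of level $n$. Otherwise $ti\notin I_{\alpha+1}$. Then $i$ and $ti$ lie in the same layer, and neither belongs to $U_n$. By $(\dagger)$ and $(*)$,
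$$ti\in\mathrm{tp}(u(a))\iff ti\in Z_{ty}\iff i\in Z_y\iff i\in\mathrm{tp}(a).$$

For each letter $t$, Lemma 3.1 now supplies a permutation $q_t$ imitating $t$. This gives 3.2(2), and 3.2(3) is trivial. A finite set $J\subseteq I_\alpha$ is contained in $U_n$ for all large $n\in B_\alpha$. Since $\mathbb D$ separates points, 3.2(4) follows.

**5.2 The seeds:** Choose $X_b\sim X_b^0$ so that, for each limit $\delta$, among the sets $X_b$ with $b\in\{\delta\}\times\lambda$:

- (i) for any distinct $a,a'\in A$, one contains $a$ and omits $a'$;
- (ii) for any $n<\omega$, one contains no point of level $n$.

Let $\mathcal F_R$ be the family supplied by 3.3. For $i\notin I_0$ we have $X_i^0\cap A_0=\emptyset$. Hence $X_i\cap A_0$ is negligible, and so finite. This is 1.2(3).

Call $S\subseteq I$ *bounded* if $S\subseteq I_\alpha$ for some $\alpha<\theta$. Write $S\preceq S'$ if $S\setminus S'$ is bounded. Let $\mathcal K$ consist of those $S\subseteq I$ such that, for every countable $S'\subseteq I$, the family $\{X_i:i\in S\cup S'\}$ has a pseudo-intersection.

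**5.3 Claim:** *$S\in\mathcal K$ if and only if $S\preceq Z_y$ for some $y\in M$.*

*Proof:* Suppose that $S\preceq Z_y$ and that $S'$ is countable. Then $S\cup S'\subseteq Z_y\cup I_\alpha$ for some $\alpha$. Consider the points $(n,y,I,0)$ for $n\in B_\alpha$. They have distinct levels, and their types are $U_n\cup Z_y$. If $i\in Z_y\cup I_\alpha$, all but finitely many of them lie in $X_i^0$, and hence all but finitely many lie in $X_i$.

Conversely, let $S\in\mathcal K$. Take for $S'$ countably many seeds which witness 5.2(ii). We obtain a pseudo-intersection of $\{X_i:i\in S\}$ that has only finitely many points of each level. Choose in it points $a_l$ $(l<\omega)$ with strictly increasing levels $n_l$, and let $y_l$ be their colors.

The set $\{n_l:l<\omega\}$ is not a pseudo-intersection of the sets $B_\alpha$. Passing to a subsequence, we may assume that it is disjoint from some $B_\alpha$. We may also assume that the $y_l$ are either all equal, or distinct members of $M$.

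Let $i\in S\setminus I_\alpha$. For all large $l$ we have $a_l\in X_i^0$ and $i\notin U_{n_l}$, so $i\in Z_{y_l}$ by $(\dagger)$. If all $y_l$ equal $y$, then $S\preceq Z_y$; for $y=\infty$ this says that $S$ is bounded. If the $y_l$ are distinct, then $\varphi(i)$ contains all but finitely many of them. By 2.1(2), the codes of distinct elements of $I$ have finite intersection. So there is at most one such $i$, and $S$ is bounded. A bounded set satisfies $S\preceq Z_y$ for every $y\in M$. ∎

*Proof of Theorem 1.2 for countable $\kappa$:* Each singleton $\{y\}$ is a code in every limit layer, so for $y,y'\in M$ the relation $Z_y\preceq Z_{y'}$ implies $y=y'$. We claim that
$$S\text{ is bounded}\iff S\cup S'\in\mathcal K\text{ for all }S'\in\mathcal K .$$
The forward implication follows from 5.3. For the converse, taking $S'=Z_y$ gives $S\preceq Z_y$ for each $y\in M$. Since $M$ is countable and $\theta$ is regular and uncountable, $S\preceq\bigcap_{y\in M}Z_y=\emptyset$.

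Let $\sigma$ be as in $(**)$. By the definition of $\mathcal K$, it carries $\mathcal K$ onto $\mathcal K'$. It therefore preserves boundedness and $\preceq$ in both directions. Modulo bounded sets, the maximal members of $\mathcal K$ are exactly the sets $Z_y$. So there is $\bar\sigma\in\mathrm{Sym}(M)$ such that every $\sigma[Z_y]\triangle Z'_{\bar\sigma y}$ is bounded.

Using the countability of $M$ again, we find $\alpha<\theta$ with
$$\varphi_{R'}(\sigma i)=\bar\sigma[\varphi_R(i)]\qquad\text{for all }i\notin I_\alpha .$$
Choose a limit $\delta\ge\alpha$ with $\sigma[I_\alpha]\subseteq I_\delta$. Lemma 2.3 applies at $\delta$. Thus $R=R'$, and for some $\gamma\in G$ the automorphism $p_\gamma^{-1}\sigma$ fixes $X_b$ for every $b\in\{\delta\}\times\lambda$. By 5.2(i) it is the identity. ∎

We now show that $\mathfrak p$ cannot be lowered. The uniqueness statement inside the next proof is due to [GGK] for families of size $\aleph_1$ under MA and the failure of CH. We include the standard forcing argument, in order to check that Fact 1.3(4) suffices.

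**5.4 Theorem:** *If $\mathcal F$ is a homogeneous family over a countably infinite set $A$ and $|\mathcal F|<\mathfrak p$, then $\mathrm{Aut}(\mathcal F)$ contains a copy of $\mathrm{Sym}(\omega)$.*

*Proof:* We may assume that the conclusion of 1.3(1) holds. Let $\mu=|\mathcal F|$. Call a family of size $\mu$ over a countably infinite set *$\mu$-dense* if, for all finite sets of points $u\subseteq v$, it has $\mu$ members $X$ with $X\cap v=u$.

The family $\mathcal F$ is $\mu$-dense. Indeed, fix $|u|$ and $|v|$. The countably many sets $\{X\in\mathcal F:X\cap v=u\}$ cover $\mathcal F$, since its members are infinite and co-infinite. By homogeneity these sets all have the same infinite size, which must be $\mu$.

Next, $\mathcal F$ is isomorphic to every independent $\mu$-dense family $\mathcal F'$, say over $A'$. For $\mu=\aleph_0$ use back-and-forth. For uncountable $\mu$, partition the families by recursion into countable pieces $\mathcal F^\nu$ and $\mathcal F'^\nu$ $(\nu<\mu)$, each of which realizes every condition $X\cap v=u$. Each piece then realizes every such condition infinitely often.

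Consider the pairs $(e,f)$ of finite partial injections, from $A$ to $A'$ and from $\mathcal F$ to $\mathcal F'$, which preserve membership and non-membership and in which $f$ respects the indices of the pieces. Order them by extension. Independence allows any point to be added to the domain or range of $e$. The choice of the pieces allows any set to be added to the domain or range of $f$.

A product of at most $2^{\aleph_0}$ countable discrete spaces is separable. Hence there are finite partial injections $f^n_\nu$ from $\mathcal F^\nu$ to $\mathcal F'^\nu$ $(n<\omega,\ \nu<\mu)$ such that every $f$ as above is contained in $\bigcup_\nu f^n_\nu$ for some $n$. The pairs with a given $e$ and a given $n$ form a centered set. Fact 1.3(4) now yields an isomorphism.

It remains to find one independent $\mu$-dense family on which $\mathrm{Sym}(\omega)$ acts faithfully. Let $P_0=\omega$, and recursively put
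$$Q_n=\{(k,u):k\le n,\ u\in[P_k]^{<\omega}\},$$
$$P_{n+1}=P_n\,\dot\cup\,\{(n,z):z\text{ is a finite partial function from }Q_n\text{ to }A\}.$$
Over the countable set $\bigcup_nP_n$, take the sets
$$X(k,u)=u\cup\{(n,z):n\ge k,\ (k,u)\in\mathrm{dom}\,z,\ z(k,u)\in X\},$$
for $X\in\mathcal F$, $k<\omega$ and $u\in[P_k]^{<\omega}$. They are independent, because $\mathcal F$ is independent and the values of $z$ can be chosen separately. They form a $\mu$-dense family, because $X(k,u)\cap P_k=u$. The action of $\mathrm{Sym}(\omega)$ on $P_0$ extends to each $Q_n$, and to $P_{n+1}$ through the domains of the functions $z$. A permutation $g$ then sends $X(k,u)$ to $X(k,g[u])$. ∎

Such a group has size $2^{\aleph_0}$. So for $\kappa=\aleph_0\le\lambda<\mathfrak p$, no homogeneous family of size $\lambda$ satisfies 1.2(1) with $|H|\le\lambda$.

## §6 The number of automorphism groups

We conclude with the consequences described in the introduction. Throughout, $\kappa$ is infinite.

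**6.1 Corollary:** *Let $G$ be an infinite group with $G\cong G*\mathrm{FG}(|G|)$. Then $G$ is isomorphic to the automorphism group of a homogeneous family over $\kappa$ if and only if $G$ embeds in $\mathrm{Sym}(\kappa)$ and $|G|\ge\kappa^*$.*

*The free group of rank $\mu$ occurs if and only if $\kappa^*\le\mu\le2^\kappa$. In particular, $\mathfrak p$ is the least size of the automorphism group of a homogeneous family over $\omega$.*

*Proof:* The automorphism group of a homogeneous family is transitive on the points and on the family. Together with 5.4, this shows that its size is at least $\kappa^*$, and it is a subgroup of $\mathrm{Sym}(\kappa)$. For the converse, apply 1.2 with $\mathcal F_0=\emptyset$, $H=G$ and $\lambda=|G|$. For free groups take $H$ trivial and $\lambda=\mu$. ∎

**6.2 Corollary:** *If $\kappa^*\le\lambda\le2^\kappa$, there are $2^\lambda$ homogeneous families of size $\lambda$ over $\kappa$ whose automorphism groups are pairwise non-isomorphic as abstract groups. For $\lambda=2^\kappa$ they can all be chosen bi-universal.*

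*Proof:* Let $K$ range over the groups in 1.3(5). Each embeds in $\mathbb Q^\kappa$, which has dimension $2^\kappa$ over $\mathbb Q$ and acts faithfully on $\kappa\times\mathbb Q$. So we may take $K\le\mathrm{Sym}(\kappa)$.

For the first assertion, apply 1.2 with $H=K$ and $\mathcal F_0=\emptyset$. For the second, take
$$A_0=\kappa\,\dot\cup\,\kappa,\qquad\mathcal F_0=\mathcal P(A_0),\qquad H=\mathrm{Sym}(\kappa)\times K .$$
Any family over $\kappa$ can be placed on the first copy of $\kappa$, so 1.2(2) gives bi-universality.

In both cases $H$ has center $K$, and is therefore freely indecomposable and not cyclic. By the Kurosh theorem on the uniqueness of free decompositions, the isomorphism type of $H*\mathrm{FG}(\lambda)$ determines that of $H$, and hence that of $K$. ∎

**6.3 Corollary:** *There are $2^{2^\kappa}$ pairwise non-conjugate subgroups of $\mathrm{Sym}(\kappa)$, each free of rank $2^\kappa$ and each the full automorphism group of a homogeneous family.*

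*Proof:* Apply 1.2 with $H$ trivial and $\lambda=2^\kappa$. Each of the resulting families is a single orbit of its automorphism group on $\mathcal P(\kappa)$. So one conjugacy class of groups accounts for at most $2^\kappa$ of the $2^{2^\kappa}$ isomorphism types. ∎

**6.4 Remark:** There are at most $2^\lambda$ isomorphism types of families of size $\lambda\ge\kappa$ over $\kappa$, so the number in Theorem 1.2 is optimal. The hypothesis $|H|\le\lambda$ is automatic when $\lambda=2^\kappa$, and in general it cannot be dropped in ZFC. Indeed, suppose that $\lambda^+\le2^\kappa$ and $2^\lambda<2^{\lambda^+}$. The proof of 6.2 then gives more than $2^\lambda$ non-isomorphic groups $H*\mathrm{FG}(\lambda)$ with $H\le\mathrm{Sym}(\kappa)$ of size $\lambda^+$.
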